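\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Fp}{\overline{\bF}_p}
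\newcommand{\End}{\operatorname{End}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Br}{\widehat{\mathrm{Br}}}

\title{Dynamical degrees of automorphisms of K3 surfaces\\ with Picard number $2$ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dynamical degrees of automorphisms of K3 surfaces with Picard number $2$ over every algebraically closed field. In characteristic $p>0$ the answer agrees with Takada's answer over $\bC$, except that $(3+\sqrt5)/2$ occurs if and only if $p\equiv1 \bmod 5$. More precisely, for each $p$ and each height we list the characteristic polynomials of the automorphisms with dynamical degree greater than $1$. The proof rests on an exact comparison with complex automorphisms, valid for every Picard number at most $20$.
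\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p\geq0$, and let $Y$ be a K3 surface over $k$. All K3 surfaces in this article are projective. We write $P_Y$ for the Picard lattice of $Y$, whose rank is the \textit{Picard number}. The \textit{dynamical degree} $\lambda(\phi)$ of an automorphism $\phi$ is the spectral radius of $\phi^*$ on $P_Y$. Over $\bC$, its logarithm is the topological entropy. In Picard number $2$, the number $\lambda(\phi)+\lambda(\phi)^{-1}$ is an integer, so the dynamical degrees are recorded by the set
\[
\cT(k)=\left\{\lambda(\phi)+\lambda(\phi)^{-1}\;\middle|\;
\begin{tabular}{l}
$\phi$ is an automorphism of a K3 surface\\ over $k$ with Picard number $2$
\end{tabular}\right\}.
\]

The complex case was settled by K.~Hashimoto, J.~Keum and K.~Lee and by Y.~Takada; see also \cite{Lee} for recent constructions by Lucas sequences. Put $A_1=\bZ_{\geq4}$ and $A_{-1}=\bZ_{\geq4}\setminus\{5,7,13,17\}$.

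\begin{theorem}[{\cite[Main Theorem]{HKL}, \cite[Theorem B]{Takada}}]\label{th:complex}
Let $\epsilon=\pm1$. The elements $\tau\geq3$ of $\cT(\bC)$ realized by automorphisms that multiply the $2$-form by $\epsilon$ are the numbers $\alpha^2-2\epsilon$ with $\alpha\in A_\epsilon$. The elements of $\cT(\bC)$ outside these two families are $2$, $3$ and $7$.
\end{theorem}

This article removes the assumption on the characteristic. For $p>0$, a K3 surface has a further invariant, the \textit{height} $h$ of its formal Brauer group, and we obtain the answer for each height. In Picard number $2$, an automorphism with $\lambda(\phi)>1$ acts on the second \'etale cohomology with characteristic polynomial
\begin{equation}\label{eq:charpoly}
(X^2-\tau X+1)\,\Phi_l(X)^{20/\varphi(l)}
\end{equation}
for some $l$, where $\tau=\lambda(\phi)+\lambda(\phi)^{-1}$ and $\Phi_l$ is the $l$-th cyclotomic polynomial (Lemma~\ref{lem:type}).

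\begin{thmintro}\label{th:A}
Let $p>0$, and let $\tau\geq3$ and $l,h\geq1$ be integers. Put $\epsilon=1$ if $l$ is odd and $\epsilon=-1$ if $l$ is even. The polynomial \eqref{eq:charpoly} is realized by an automorphism of a K3 surface over $k$ with Picard number $2$ and height $h$ if and only if $\tau=\alpha^2-2\epsilon$ for an integer $\alpha\geq1$ and one of the following holds.
\begin{enumerate}
\item $l\in\{1,2\}$, $h\leq9$, and $\alpha\in A_\epsilon$.
\item $l\in\{1,2\}$, $h=10$, and $p$ splits in $\bQ(\sqrt{\alpha^2-4\epsilon})$. Moreover, this field has narrow class number greater than $1$, or the conductor of the order of discriminant $\alpha^2-4\epsilon$ has a prime factor other than $p$.
\item $l\in\{5,10\}$, $5(\tau-2\epsilon)$ is a square, $\tau\neq3$, and
\[
h\in\begin{cases}
\{1,2,3,4,5\}&\text{if $p\equiv1\bmod5$,}\\
\{2,4\}&\text{if $p\equiv4\bmod5$,}\\
\{4,8\}&\text{otherwise.}
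\end{cases}
\]
\item $l\in\{25,50\}$, $5(\tau-2\epsilon)$ is a square, $p\equiv1\bmod5$, and $h$ is the order of $p$ in $(\bZ/25\bZ)^\times$.
\end{enumerate}
\end{thmintro}

The theorem includes $k=\Fp$, the primes $2$, $3$ and $5$, and the primes dividing $\det P_Y$. It shows that exactly one dynamical degree depends on the characteristic, namely the value $(3+\sqrt5)/2$ found by Takada.

\begin{thmintro}\label{th:B}
If $p=0$ or $p\equiv1\bmod5$, then
\[
\cT(k)=\{2\}\cup\{\alpha^2-2\mid\alpha\geq3\}\cup\{\alpha^2+2\mid\alpha\geq1,\ \alpha\neq2,3,5,7,13,17\},
\]
where $\alpha$ ranges over integers. For every other $p$, the set $\cT(k)$ is obtained from this one by removing $3$.
\end{thmintro}

Both theorems come from a comparison that holds in higher Picard number as well. We say that $\phi$ has \textit{type} $(P,g,l)$ if $(P_Y,\phi^*)\cong(P,g)$ and $\phi^*$ has minimal polynomial $\Phi_l$ on the orthogonal complement of $P_Y$ in $H^2$. A lattice $T$ with an isometry $t$ is \textit{$h$-split at $p$} if $T\otimes\bZ_p$ contains $t$-stable totally isotropic submodules $M,M'$ of rank $h$ such that $M\times M'\to\bZ_p$ is a perfect pairing and the minimal polynomial of $t|_M$ is irreducible over $\bQ_p$.

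\begin{thmintro}\label{th:C}
Let $p>0$, let $g$ be an isometry of a lattice $P$ of rank $\rho\leq20$, and let $l,h\geq1$. The following are equivalent.
\begin{enumerate}
\item Some K3 surface of height $h$ over $k$ has an automorphism of type $(P,g,l)$.
\item Some complex K3 surface has an automorphism of type $(P,g,l)$ for which the transcendental lattice is $h$-split at $p$; and $\rho$ is even if $k=\Fp$.
\end{enumerate}
\end{thmintro}

To pass from (ii) to (i), we reduce K3 surfaces with complex multiplication modulo $p$. This strategy is due to L.~Taelman \cite{Taelman} and K.~Ito \cite{Ito1}, who prescribe $L$-functions. Here the integral Picard lattice must survive the reduction, since a new $(-2)$-curve can destroy the automorphism. We obtain good reduction for suitable double planes and transport it by moduli of twisted sheaves, a method of D.~Bragg and Z.~Yang \cite{BY}. For odd $p$, restrictions on the height of a K3 surface with a non-symplectic automorphism were obtained earlier by J.~Jang \cite{Jang}.

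\begin{remark}
Let $\cD_\rho(k)$ be the set of dynamical degrees in Picard number $\rho$. Theorem~\ref{th:C} gives $\cD_\rho(k)\subset\cD_\rho(\bC)$ for all $\rho\leq20$. Equality holds for $\rho=3,5,7,9$ and $k\neq\Fp$. Indeed, in these cases $l\leq2$, and the transcendental lattice has a unimodular summand of rank at least $22-2\rho\geq4$ over $\bZ_p$, so it is $1$-split. We do not determine $\cD_\rho(\bC)$ itself for $\rho\geq3$.
\end{remark}

\section{Lattices}
Lattices are even and nondegenerate. We write $L_\bQ=L\otimes\bQ$ and $L_q=L\otimes\bZ_q$ for a prime $q$, and $U$ denotes the hyperbolic plane. A \textit{K3 lattice} is a unimodular lattice of signature $(3,19)$. A \textit{root} is a vector of square $-2$. In signature $(1,\rho-1)$, the hyperplanes orthogonal to roots cut the set of positive vectors into \textit{chambers}.

\paragraph{Periods}
We use the Torelli theorem and the surjectivity of the period map in the following form; see \cite{Huybrechts}.

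\begin{theorem}\label{th:torelli}
Let $t$ be an isometry of a K3 lattice $\Lambda$ preserving a primitive sublattice $P$ of signature $(1,\rho-1)$ and a chamber of $P$. Suppose that $t$ has minimal polynomial $\Phi_l$ on $T=P^\perp$. Let $\omega\in T\otimes\bC$ be an eigenvector of $t$ with $\omega^2=0$, $\omega\cdot\bar\omega>0$ and $\omega^\perp\cap T=0$. Then $t$ is induced by an automorphism of a marked complex K3 surface with period $\omega$ and Picard lattice $P$.
\end{theorem}

Such an $\omega$ always exists: take a very general period in a suitable eigenspace.

\paragraph{Neighbors}
We recall Kneser's construction. Let $\Lambda$ be a K3 lattice, and let $c\in\Lambda$ have order $n$ in $\Lambda/n\Lambda$ and satisfy $c^2\in2n^2\bZ$. Then
\[
\Lambda(c,n)=\{x\in\Lambda\mid x\cdot c\in n\bZ\}+\bZ\,\frac cn
\]
is again a K3 lattice, called an \textit{$n$-neighbor} of $\Lambda$. If $f\in\Lambda$ satisfies $f\cdot c\equiv1\bmod n$, then
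\begin{equation}\label{eq:return}
\Lambda=\Lambda'(nf,n),\qquad\text{where }\Lambda'=\Lambda(c,n).
\end{equation}
For an odd prime $q$, every isotropic line in $\Lambda/q\Lambda$ is spanned by such a vector $c$, and $\Lambda(c,q)$ depends only on the line. Let $N\subset\Lambda$ be primitive with $q\nmid\det N$. If $c$ has nonzero component in $N^\perp/qN^\perp$, then $x+jc/q$ with $x\in\Lambda$ can lie in $N_\bQ$ only for $q\mid j$. Hence
\begin{equation}\label{eq:cut}
\Lambda(c,q)\cap N_\bQ=\{x\in N\mid x\cdot c\in q\bZ\}.
\end{equation}

\paragraph{Split lattices}
In the next two lemmas, $T$ is a primitive sublattice of a K3 lattice $\Lambda$ with positive index $2$. For $t=\pm1$, being $h$-split at $p$ means that $T_p$ contains $U_p^h$.

\begin{lemma}\label{lem:enlarge}
If $T_p$ contains $U_p^h$ and $\rk T>2h$, then there is $x\in T$ with $x^2<0$ such that $(x^\perp\cap T)_p$ contains $U_p^h$.
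\end{lemma}
\begin{proof}
Take a non-isotropic $x_0\in T_p$ orthogonal to $U_p^h$. By weak approximation there is a negative $x\in T\otimes\bZ_{(p)}$ arbitrarily close to $x_0$. The map $y\mapsto y-\frac{x\cdot y}{x\cdot x_0}x_0$ sends $U_p^h$ into $x^\perp\cap T_p$ and is close to the inclusion. Its image is therefore isometric to $U_p^h$. Finally, clear the denominators of $x$.
\end{proof}

The following approximation argument is modeled on the construction of generic tori in \cite{PR}.

\begin{lemma}\label{lem:CM}
Suppose that $\rk T=2n$, that $t$ is an isometry of $T$ with minimal polynomial $\Phi_l$, and that $(T,t)$ is $h$-split at $p$. Then there are a CM field $E\subset\End(T_\bQ)$ of degree $2n$ and a place $v\mid p$ of $E$ with the following properties.
\begin{enumerate}
\item $t\in E$, and taking adjoints induces complex conjugation on $E$.
\item $v\neq\bar v$ and $[E_v:\bQ_p]=h$.
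\item The idempotents of $E\otimes\bQ_p$ belonging to $v$ and $\bar v$, extended by zero on $T^\perp$, preserve $\Lambda_p$.
\end{enumerate}
If $n=9$ and $t=1$, we may also require that the norm one torus of $E$ be simple over $\bQ$, and that $E\otimes\bQ_q$ be a field for some prime $q\neq p$.
\end{lemma}
\begin{proof}
The skew-adjoint endomorphisms of $T_\bQ$ commuting with $t$ form a $\bQ$-vector space. Choose $a$ in this space close to the local elements specified below, and put $E=\bQ[a]$.

Over $\bR$, decompose $T\otimes\bR$ into definite $t$-stable planes, and take infinitesimal rotations with distinct positive speeds. Then $a$ has simple, nonzero, purely imaginary eigenvalues. So $E$ is a product of CM fields of total degree $2n$, and (i) holds.

At $p$, identify $M\otimes\bQ_p$ with a field extension of $\bQ_p[t|_M]$. Choose a generator $\theta$ of this field over $\bQ_p$ that is not conjugate to $-\theta$. Take the element equal to $\theta$ on $M$, to minus its adjoint on $M'$, and to $0$ on $(M\oplus M')^\perp$. The three characteristic polynomials are coprime, and the first two are irreducible. This factorization persists for $a$, and the associated projectors vary continuously. The projectors onto $M$ and $M'$ preserve $\Lambda_p$, which is an open condition. This gives (ii) and (iii).

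Next take a large prime $q_0$ that splits completely in $\bQ(\zeta_l,\sqrt{(-1)^n\det T})$. If $l\geq3$, prescribe an element acting irreducibly on one eigenspace of $t$. If $l\leq2$, the space $T\otimes\bQ_{q_0}$ is hyperbolic, and we prescribe a characteristic polynomial $\pm\chi(X)\chi(-X)$ with $\chi$ irreducible and $\chi(X)\neq\pm\chi(-X)$. In either case $T_\bQ$ has no nontrivial orthogonal decomposition stable under $E$. Since idempotents of $E$ are self-adjoint, $E$ is a field.

Finally let $n=9$ and $t=1$. As $-\det T<0$, there are infinitely many odd primes at which $T$ is unimodular and not hyperbolic. At such a prime $q$, the space $T\otimes\bQ_q$ is isometric to the unramified extension of degree $18$ with the form $\Tr(x\bar y)$. It is also the sum of eight hyperbolic planes and an anisotropic plane. Using the first description at one prime, we make $E\otimes\bQ_q$ a field. Using the second at another prime, we obtain a Galois element that exchanges one conjugate pair of embeddings of $E$ and fixes the others. The Galois group then acts on the character space $\bQ^9$ of the torus by signed permutations, transitively on the axes and with all sign changes. This action is irreducible.
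\end{proof}

\section{K3 surfaces in characteristic $p$}
From now on $p>0$. We write $W=W(k)$.

\paragraph{Known results}
The following facts hold for every $p$.
\begin{itemize}
\item[(K1)] The Tate conjecture holds for K3 surfaces over finitely generated fields \cite{MP1,KMP,IIK}. The height is finite if and only if the Picard number is at most $20$. Over $\Fp$ the Picard number is even \cite[Chapter 17]{Huybrechts}.
\item[(K2)] If $Y$ has finite height $h$, then $H=H^2_{\mathrm{cris}}(Y/W)$ with its Frobenius $\sF$ decomposes as $H_{<1}\oplus H_1\oplus H_{>1}$. The ranks are $h,22-2h,h$ and the slopes are $1-1/h,1,1+1/h$. The outer summands are isotropic, dual to each other, and orthogonal to $H_1$. Moreover $H_1=H^2(Y,\bZ_p(1))\otimes W$, and $P_Y\otimes\bZ_p$ is primitive in $H^2(Y,\bZ_p(1))$ \cite[II.5, II.7.2]{Illusie}. The form on $H$ is even, also for $p=2$ \cite[Theorem 4.7]{Ogus}.
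\item[(K3)] A K3 surface of finite height lifts to $W$ together with its whole Picard group \cite[Corollary 4.2]{LM}.
\item[(K4)] Suppose that a smooth projective family of K3 surfaces over a complete discrete valuation ring has bijective specialization map on geometric Picard groups. Then the two ample cones agree, being chambers with a common point. By \cite{MM}, automorphisms of the geometric generic fiber extend to the family after a finite base change.
\end{itemize}

\paragraph{Automorphisms}
Let $\phi$ be an automorphism of a K3 surface $Y$ of finite height $h$, and put $P=P_Y$ and $g=\phi^*|_P$. For odd $p$, the next lemma should be compared with \cite{Jang}.

\begin{lemma}\label{lem:type}
There are $l,m\geq1$ such that $\phi^*$ has minimal polynomial $\Phi_l$ and characteristic polynomial $\Phi_l^m$ on $P^\perp$, in crystalline cohomology and in $q$-adic cohomology for all $q\neq p$. Its minimal polynomial on $H_{<1}$ is an irreducible factor of $\Phi_l$ over $\bQ_p$.
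\end{lemma}
\begin{proof}
Some power $g^j$ acts trivially on $P^\vee/P$. By the Torelli theorem on a lift as in (K3), and by (K4), it is induced by an automorphism $\psi$ of $Y$ acting trivially on $P^\perp$. The automorphism $\phi^j\psi^{-1}$ fixes an ample class, so it has finite order. Thus $\phi^*|_{P^\perp}$ has finite order.

The isocrystal $H_{<1}[1/p]$ is simple, so $\phi^*$ generates a field extension of $\bQ_p$ in its endomorphism algebra. Let $l$ be the order of $\phi^*$ there. Then $\Phi_l(\phi^*)$ kills $H_{<1}$, and by duality also $H_{>1}$. Let $e$ be the projector onto the part of $P^\perp$ on which $\Phi_l(\phi^*)$ is invertible. It is given by one algebraic correspondence in all the cohomology theories. Traces of correspondences are independent of the theory \cite{KM}, so it suffices to show that $e=0$ in $q$-adic cohomology.

Spread out $Y$, $\phi$ and $P$ over a smooth variety over a finite field. The crystalline image of $e$ has only the slope $1$ at the generic point, hence at every point by Grothendieck's specialization theorem \cite{Katz}. At a closed point, Frobenius on $eH^2(\bQ_q(1))$ has the same rational characteristic polynomial as on its crystalline counterpart \cite{KM}. Its eigenvalues therefore have absolute value $1$ at all places. They are roots of unity of degree at most $22$. By the Chebotarev theorem, the identity component of the monodromy group of $eH^2(\bQ_q(1))$ is unipotent. If $e\neq0$, we obtain a nonzero Tate class orthogonal to $P$, contrary to (K1).
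\end{proof}

\begin{lemma}\label{lem:local}
For every prime $q$, including $p$, there is a $\bZ_q$-lattice $\Lambda^{(q)}$ with an isometry $t_q$ such that:
\begin{enumerate}
\item $\Lambda^{(q)}$ is isometric to the completion of a K3 lattice and contains $P_q$ primitively;
\item $t_q$ restricts to $g$, and has minimal polynomial $\Phi_l$ and characteristic polynomial $\Phi_l^m$ on $T^{(q)}=P_q^\perp$;
\item $(T^{(p)},t_p)$ is $h$-split.
\end{enumerate}
\end{lemma}
\begin{proof}
For $q\neq p$, take $H^2(Y,\bZ_q(1))$. Let $R$ be the minimal polynomial of $\phi^*$ on $H_{<1}$. The characteristic polynomial there has coefficients in $\bZ_p$, since $\phi^*$ commutes with $\sF$, so it is $R^{h/\deg R}$. Put
\[
M=(\bZ_p[X]/(R))^{h/\deg R},\qquad \Lambda^{(p)}=(M\oplus M^\vee)\oplus H^2(Y,\bZ_p(1)).
\]
Give $M\oplus M^\vee$ the hyperbolic form. Let $t_p$ act by $X$ on $M$, by the contragredient on $M^\vee$, and by $\phi^*$ on the last summand.

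Even unimodular $\bZ_p$-lattices are classified by rank and determinant, so it remains to see that $\det\Lambda^{(p)}=-1$ modulo squares. By (K2), this determinant is the self-product of a Frobenius-invariant generator of $\det(H[1/p](1))$. For the generic fiber of a lift, $\det H^2(\bQ_p(1))$ is a crystalline character of order at most $2$. It is trivial because $k$ is algebraically closed. The crystalline comparison theorem thus identifies our square class with the determinant $-1$ of a K3 lattice.
\end{proof}

\paragraph{Families}
If $Y$ has infinite height, then $P_Y^\vee/P_Y\cong(\bZ/p\bZ)^{2\sigma}$, where $\sigma\leq10$ is the Artin invariant. The following dimension count goes back to \cite{Artin,GK}.

\begin{lemma}\label{lem:family}
Let $Y_0$ be a K3 surface over $\Fp$ of height at least $h$, and let $P\subset P_{Y_0}$ be primitive of signature $(1,\rho-1)$, with $\rho+2h\leq22$. After changing the embedding of $P$ by an isometry of $P_{Y_0}$, there is a deformation of $(Y_0,P)$ over an irreducible variety $B$ whose geometric generic fiber $Y$ contains $P$ primitively and satisfies one of the following:
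\begin{enumerate}
\item $P_Y=P$ and $Y$ has height $h$;
\item $Y$ and $Y_0$ have infinite height, and $Y$ has Artin invariant at least $22-\rho-h$.
\end{enumerate}
On a dense open subset of $B$, the height is constant and $P$ is primitive in the Picard lattices of the fibers.
\end{lemma}
\begin{proof}
Using reflections and a sign, we may assume that $P$ contains a primitive big and nef class. We work in an \'etale chart of the moduli stack of quasi-polarized K3 surfaces, allowing the total space to be an algebraic space. In the $20$-dimensional deformation space of $Y_0$, keeping $P$ imposes $\rho$ equations \cite{Deligne}, and keeping height at least $h$ imposes $h-1$ equations \cite{Artin}. A reduced component of this locus gives $B$, with injective Kodaira--Spencer map and
\begin{equation}\label{eq:dim}
\dim B\geq21-\rho-h.
\end{equation}
As $P\subset P_Y\subset P_{Y_0}$, the lattice $P$ is primitive in $P_Y$. The last assertion follows because $P$ has finitely many overlattices, and the locus where a given line bundle has an $n$-th root is constructible.

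Pass to a smooth affine scheme \'etale over $B$, on which the height is constant and all classes of $P_Y$ are defined. A horizontal subbundle of $\Fil^1H^2_{\mathrm{dR}}$ has image in $\Fil^1/\Fil^2$ orthogonal to all Kodaira--Spencer classes. If this image has rank $r$, then $\dim B\leq20-r$.

If $Y$ has infinite height, $P_Y\otimes W$ has colength $\sigma$ in $H$. The Chern classes then give $r\geq21-\sigma$, and (ii) follows from \eqref{eq:dim}.

Suppose that $Y$ has finite height $h'\geq h$ and Picard number $\rho'\geq\rho$. Put $\sV=p\sF^{-1}$ on $H_{<1}$. By Mazur's description of the Hodge filtration, $\Fil^1$ is the reduction of $\sV H_{<1}\oplus H_1\oplus H_{>1}$, and $\Fil^2$ lies in the reduction of $H_{>1}$. The modules $H_{<1}$ form a subcrystal over the base \cite[Theorem 2.4.2]{Katz}. For $h'\geq2$, the equality $\sV^{h'}H_{<1}=pH_{<1}$ shows that $\sV H_{<1}$ is the image of the horizontal map $p^{2-h'}\sF^{h'-1}$. Its reduction is thus a horizontal subbundle of rank $h'-1$. Together with the Chern classes, which are independent in $H_1/pH_1$, it gives $r=\rho'+h'-1$. For $h'=1$ the Chern classes alone give this rank. Now \eqref{eq:dim} forces $\rho'=\rho$ and $h'=h$.
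\end{proof}

\section{Good reduction}
Let $V=P_\bQ\oplus T_\bQ$ be the rational cohomology of a complex K3 surface, decomposed into its algebraic and transcendental parts. Assume that a CM field $E$ acts on the Hodge structure $T_\bQ$ with $\dim_ET_\bQ=1$. Each K3 lattice $\Lambda\subset V$ is then the cohomology of a K3 surface $S_\Lambda$, which is defined over $\overline\bQ$.

Embed $E$ in $\overline\bQ\subset\bC$ by its action on the period. Fix an embedding of $\overline\bQ$ in an algebraic closure of $W(\Fp)[1/p]$, and assume that the induced place $v$ of $E$ satisfies $v\neq\bar v$. By \textit{good reduction} we mean the existence of a smooth projective model over the valuation ring $O$ of a finite extension of $W(\Fp)[1/p]$. We enlarge $O$ freely. Write
\[
V\otimes\bQ_p=V_v\oplus V_{\bar v}\oplus V_1,
\]
where $V_v$ and $V_{\bar v}$ are the components of $T\otimes\bQ_p$ at $v$ and $\bar v$, and $V_1$ is their orthogonal complement. We call $\Lambda$ \textit{adapted} if $\Lambda_p$ is the sum of its intersections with these three spaces.

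The main theorem of complex multiplication for K3 surfaces, due to J.~Rizov, has the following consequences over a large enough field of definition; see \cite{Taelman,Ito2}.
\begin{itemize}
\item[(CM)] For $q\neq p$, Frobenius at the chosen place acts on $T\otimes\bQ_q\subset H^2(S_\Lambda,\bQ_q(1))$ by an element $\pi\in E$ with $\pi\bar\pi=1$ that is not a root of unity. Inertia acts trivially on $V_1$, on $V_v$ by a character with open image in $\cO_{E_v}^\times$, and on $V_{\bar v}$ by the dual representation.
\end{itemize}

\begin{proposition}\label{prop:reduction}
Suppose that $\Lambda$ is adapted and $P_\bQ$ represents $2$. Then $S_\Lambda$ has good reduction. The special fiber has height $[E_v:\bQ_p]$, and specialization is bijective on Picard groups.
\end{proposition}

We prove the second assertion first.

\begin{lemma}\label{lem:flat}
Let $\Lambda$ be adapted, and let $\cY$ be a smooth projective model of $S_\Lambda$ with special fiber $Y$. Then $Y$ has height $[E_v:\bQ_p]$ and $P_Y=\Lambda\cap P_\bQ$. If $c\in\Lambda$ lies in $(\Lambda_p\cap V_1)+n\Lambda_p$, then its class modulo $n$ extends to $H^2_{\mathrm{fl}}(\cY,\mu_n)$, and the restriction to $Y$ has the same order.
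\end{lemma}
\begin{proof}
By (CM), the Picard number does not increase, so $Y$ has finite height $h$. Let $\Br$ be the formal Brauer group of $\cY$, and let $\Psi_r$ be the direct limit of $H^2_{\mathrm{fl}}(\cY_{O'},\mu_{p^r})$ over the finite extensions $O'$ of $O$. There is an exact sequence
\[
0\to\Br[p^r](\overline O)\to\Psi_r\to H^2_{\mathrm{fl}}(Y,\mu_{p^r})\to0.
\]
Indeed, the formal lifts of a class on $Y$ form a fiber of the finite flat map $p^r:\Br\to\Br$ \cite[IV]{AM}. They algebraize because the second direct image of $\mu_{p^r}$ is representable for a family of K3 surfaces \cite[Theorem 1.2]{Bragg}.

Restriction from the regular scheme $\cY_{O'}$ to its generic fiber is bijective on Picard groups and injective on Brauer groups. By the Kummer sequence, $\Psi_r$ injects into $\Lambda/p^r\Lambda$. Hence $\Psi=\varprojlim\Psi_r$ is a submodule of $\Lambda_p$ with an exact sequence of Galois modules
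\[
0\to \mathrm{T}_p\Br\to\Psi\to H^2(Y,\bZ_p(1))\to0,
\]
where $\mathrm{T}_p$ denotes the Tate module. It is primitive, since $\Psi/p\Psi$ injects into $\Psi_1$.

The Galois action on the last term is trivial. The first term has no nonzero trivial quotient over $\bQ_p$, by Tate's theorem on $p$-divisible groups, because $\Br$ is connected. By (CM), it spans $V_v$, $V_{\bar v}$, or their sum. The sum is self-dual, whereas the only nonzero Hodge--Tate weight of $\mathrm{T}_p\Br$ is $1$. So it spans one of the two spaces, and $h=[E_v:\bQ_p]$. Counting ranks, we see that $\Psi\otimes\bQ_p$ contains $V_1$. Since $\Psi$ is primitive and $\Lambda$ is adapted, $\Psi=\mathrm{T}_p\Br\oplus(\Lambda_p\cap V_1)$. Restriction to $Y$ therefore gives an isomorphism
\[
\Lambda_p\cap V_1\cong H^2(Y,\bZ_p(1))
\]
compatible with Chern classes. This proves the remaining assertions at $p$. At the other primes they follow from smooth and proper base change.
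\end{proof}

\begin{lemma}\label{lem:neighbor}
Let $\Lambda$ be adapted, and let $\Lambda'=\Lambda(c,n)$ be a neighbor with $c\in(\Lambda_p\cap V_1)+n\Lambda_p$. If $S_\Lambda$ has good reduction, then so does $S_{\Lambda'}$.
\end{lemma}
\begin{proof}
We follow the method of \cite{BY}. By Lemma~\ref{lem:flat}, the class $c$ defines a $\mu_n$-gerbe on a model $\cY$, of order $n$ on both geometric fibers. Consider torsion-free twisted sheaves $F$ of rank $n$ with trivial determinant and $\chi(F,F)=0$. Over $\bC$ their Mukai vector, for the B-field $c/n$, is $w=(n,c,c^2/2n)$. For a generic polarization the moduli space of stable such sheaves is a K3 surface with Hodge lattice $w^\perp/\bZ w$ \cite{Yoshioka}. The map $(r,x,s)\mapsto x-rc/n$ identifies this lattice with $\Lambda'$.

We claim that, for a generic polarization, slope semistability implies slope stability on both fibers. Let $F_i$ be the Jordan--H\"older factors of a strictly semistable $F$, of ranks $r_i<n$. The line bundle $\xi_i=(\det F_i)^{\otimes n}$ is untwisted, and its class in $H^2(\mu_n)$ is $\pm r_ic\neq0$. Thus $\xi_i\neq0$, and $\xi_i$ is orthogonal to the polarization. Since $\chi(F_i,F_i)\leq2$, the discriminant $\Delta(F_i)=2r_i^2-\chi(F_i,F_i)$ is nonnegative. The identity
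\[
2n=\frac{\Delta(F)}n=\sum_i\frac{\Delta(F_i)}{r_i}-\sum_i\frac{\xi_i^2}{n^2r_i}
\]
and the Hodge index theorem bound $-\xi_i^2$. So the hyperplanes $\xi_i^\perp$ are locally finite in the common ample cone of the two fibers, which proves the claim.

View twisted sheaves as modules over an Azumaya algebra. Their relative moduli space over $O$ exists and is quasi-projective \cite[Theorem 1.1]{Langer}, and it is proper by Langton's argument; see \cite{Langer,Lieblich}. For stable $F$, the trace $\operatorname{Ext}^2(F,F)\to H^2(\cO)$ is dual to the inclusion of scalars, so it is an isomorphism in every characteristic. It carries the obstruction to deforming $F$ to the obstruction for $\det F$, which vanishes. The moduli space is therefore a smooth projective model of $S_{\Lambda'}$.
\end{proof}

\paragraph{Double planes}
Let $L$ be the orthogonal complement of a vector of square $2$ in a K3 lattice. The groups $\mathrm{SO}(L)$ and $\mathrm{GSpin}(L)$ are reductive over $\bZ$. We use the following results.
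\begin{itemize}
\item[(S1)] The Shimura stack of $\mathrm{SO}(L)$ has a smooth canonical model over $\bZ_{(p)}$. This model has a finite \'etale cover by a quasi-projective canonical model $\cS$ for $\mathrm{GSpin}(L)$, which carries the Kuga--Satake abelian scheme $A$. CM points of $\cS$ extend to integral points \cite{Kisin,KMP}.
\item[(S2)] The special fiber of the model for $\mathrm{SO}(L)$ is irreducible. This follows from the geometric connectedness of its generic fiber and \cite[Corollary 4.1.11]{MP2}.
\item[(S3)] On the orientation cover of the moduli stack of polarized K3 surfaces of degree $2$, the period map extends to an \'etale map to this model \cite{MP1,KMP,IIK}. By the Torelli theorem and Zariski's main theorem, it is an open immersion.
\end{itemize}
Let $\cM\subset\cS$ be the open subscheme lying over the K3 surfaces whose polarization is base point free.

\begin{lemma}\label{lem:pure}
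The closed set $\cS\setminus\cM$ is the closure of its generic fiber.
\end{lemma}
\begin{proof}
By (S2), $\cM$ is dense in the special fiber. The complement of a dense affine open subset of $\cS$ has pure codimension one. So it suffices to prove that $\cM$ is affine.

The surfaces in question are the smooth hypersurfaces $w^2+aw=b$ in $\mathbb P(1,1,1,3)$, where $a$ and $b$ are ternary forms of degrees $3$ and $6$. Being singular at a given point imposes four independent affine-linear conditions on $(a,b)$, in every characteristic. Hence the singular pairs form an irreducible closed subset of $\mathbb A^{38}_{\bZ_{(p)}}$. It is a divisor, as one sees over $\bQ$, so its complement $Z$ is affine. The moduli stack is $[Z/\Gamma]$. Here $\Gamma$ is an extension of the reductive group $(\mathrm{GL}_3\times\bG_m)/\bG_m$ by the group $\bG_a^{10}$ of substitutions $w\mapsto w+c$ with $c$ cubic. Pulling back, we obtain a $\Gamma$-torsor $Z'\to\cM$ with $Z'$ finite \'etale over $Z$, hence affine.

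Let $\Sigma\subset Z'$ be the closed subscheme where the ten square monomials have coefficient zero in $b$. Moving a point into $\Sigma$ imposes ten quadratic equations on the ten coefficients of $c$. Up to sign, their leading forms are the coefficients of the square monomials in $c^2$. These have no common nontrivial zero over any field, as the square of the leading monomial of $c$ shows. Therefore $\bG_a^{10}\times\Sigma\to Z'$ is finite and surjective, and so is $\Sigma\to Z'/\bG_a^{10}$. By Chevalley's theorem, $Z'/\bG_a^{10}$ is affine. Its free quotient $\cM$ by a reductive group is affine as well \cite{Seshadri}.
\end{proof}

\begin{lemma}\label{lem:degree2}
If a K3 lattice $\Lambda\subset V$ contains a vector $u\in P_\bQ$ with $u^2=2$, then $S_{\Lambda'}$ has good reduction for some $q$-neighbor $\Lambda'$ of $\Lambda$, where $q\neq p$ is prime.
\end{lemma}
\begin{proof}
Let $x\in\cS(\overline\bQ)$ lie over the period of $(\Lambda,u)$, and let $\bar x$ be its reduction. The negative definite lattice $N=\Lambda\cap P_\bQ\cap u^\perp$ is nonzero, since the Picard number is even. It acts on $A_x$, and hence on $A_{\bar x}$, by Clifford multiplication. The set
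\[
R(x)=\{r\in N[1/p]\mid r^2=-2,\ r\in\End(A_{\bar x})\otimes\bZ_{(p)}\}
\]
lies in a finitely generated subgroup of $N_\bQ$, so it is finite.

Suppose that $\bar x\notin\cM$. By Lemma~\ref{lem:pure}, $\bar x$ is the reduction of a point $y\notin\cM$ of characteristic zero. By the surjectivity of the period map, the period of $y$ is orthogonal to a root of $L$. This root gives an endomorphism $r$ of $A_y$, and hence of $A_{\bar x}$. For $q\neq p$, its $q$-adic realization is a root of $L_q$ fixed by a power of Frobenius. By (CM), it lies in $N_q$. As $\End(A_{\bar x})\otimes\bQ_q$ acts faithfully on the rational Tate module, we get $r\in N_\bQ$ and then $r\in R(x)$. Thus $R(x)=\emptyset$ implies good reduction.

Now take a large prime $q$. Choose a non-isotropic $c_1\in N/qN$ that is orthogonal to no element of $R(x)$. Choose $c_2$ in the reduction of $\Lambda\cap T_\bQ$ modulo $q$ with $c_2^2=-c_1^2$. Lift $c_1+c_2$ to $c\in\Lambda\cap u^\perp$ with $c^2\in2q^2\bZ$, and put $\Lambda'=\Lambda(c,q)$. Then $u\in\Lambda'$, and a Hecke translate $x'$ of $x$ at $q$ lies over the period of $(\Lambda',u)$. The abelian varieties $A_x$ and $A_{x'}$ are related by a $q$-power isogeny compatible with $N_\bQ$. By \eqref{eq:cut},
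\[
R(x')=\{r\in R(x)\mid r\cdot c\equiv0\bmod q\}=\emptyset.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Write a vector of square $2$ in $P_\bQ$ as $b/n$ with $b\in\Lambda$ primitive and $n\in\bZ_{\geq1}$. This is possible since $\Lambda$ is even. The neighbor $\Lambda'=\Lambda(b,n)$ contains $b/n$, and it is adapted because $b\in V_1$. By Lemma~\ref{lem:degree2}, some $q$-neighbor of $\Lambda'$ with $q\neq p$ gives a surface with good reduction. By \eqref{eq:return} and Lemma~\ref{lem:neighbor}, $S_{\Lambda'}$ has good reduction.

Take $f\in\Lambda$ with $f\cdot b=1$, so that $\Lambda=\Lambda'(nf,n)$. The components of $f$ in $V_v$ and $V_{\bar v}$ lie in $\Lambda'_p$. Hence $nf\in(\Lambda'_p\cap V_1)+n\Lambda'_p$, and Lemma~\ref{lem:neighbor} applies again. Lemma~\ref{lem:flat} gives the rest.
\end{proof}

\section{Proof of the main theorems}
We need one more result of Takada.

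\begin{proposition}[{\cite[Proposition 3.6]{Takada}}]\label{prop:Takada}
Suppose that \eqref{eq:charpoly}, with $\tau\geq3$, is realized on a complex K3 surface with Picard number $2$. Then $l\in\{1,2,5,10,25,50\}$. With $\epsilon$ as in Theorem~\ref{th:A}, the number $\tau+2\epsilon$ is a square, and so is $5(\tau-2\epsilon)$ if $l\geq3$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:C}}
\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
The parity assertion is (K1). Take the local data of Lemma~\ref{lem:local}. The transcendental lattice of a lift as in (K3) spans a rational quadratic space $T_\bQ$ of signature $(2,20-\rho)$. By Witt cancellation, $T_\bQ\otimes\bQ_q\cong T^{(q)}\otimes\bQ_q$ for all $q$. We claim that $T_\bQ$ has an isometry $t'$ for which these isomorphisms can be chosen equivariantly. For $l\leq2$, take $t'=\pm1$.

For $l\geq3$, put $K=\bQ(\zeta_l)$, with real subfield $K_0$. Each $T^{(q)}\otimes\bQ_q$ is the trace form of a hermitian space of rank $m$ over $K\otimes\bQ_q$. Prescribe the signature $(1,m-1)$ at one real place of $K_0$ and $(0,m)$ at the others. Fix a finite place $w_0\mid q_0$ of $K_0$ that is not split in $K$. By Landherr's classification, some hermitian space over $K$ has the prescribed localizations at all places except possibly $w_0$. Its trace form agrees with $T_\bQ$ away from $q_0$, hence also at $q_0$ by Hilbert reciprocity. By Witt cancellation, the two trace forms at $w_0$ agree. Over a $q_0$-adic field, isometries of a quadratic space with the same irreducible minimal polynomial are conjugate \cite[Theorem 2.1]{Milnor}. So the localization at $w_0$ is also the prescribed one, which proves the claim.

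Fix a $t'$-stable lattice in $T_\bQ$. For almost all $q$, we can choose the local isomorphism to carry it to $T^{(q)}$, by the uniqueness of unimodular lattices in a given quadratic or hermitian space at odd unramified primes. The $\Lambda^{(q)}$ are then the completions of a K3 lattice $\Lambda\subset P_\bQ\oplus T_\bQ$. It contains $P$ primitively and is stable under $g\oplus t'$. The isometry $g$ preserves a chamber, namely the ample cone of $Y$. Theorem~\ref{th:torelli} gives (ii).
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
Let $\Lambda$, $T$ and $t$ be the cohomology lattice, the transcendental lattice and the induced isometry. For even $\rho$ it suffices to work over $\Fp$.

\smallskip\noindent\textit{Step 1: $\rho$ is even and $P_\bQ$ represents $2$.}
Take $E$ and $v$ from Lemma~\ref{lem:CM}. Exactly one of the $E$-stable planes in $T\otimes\bR$ is positive definite. Let $\omega$ be an eigenvector of $E$ in its complexification. As $E$ is a field, $\omega^\perp\cap T=0$. Theorem~\ref{th:torelli} gives a K3 surface with complex multiplication by $E$ and an automorphism of type $(P,g,l)$. Choose a $p$-adic embedding of $\overline\bQ$ inducing $v$. Then $\Lambda$ is adapted, and Proposition~\ref{prop:reduction} and (K4) give (i).

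\smallskip\noindent\textit{Step 2: reduction of the remaining cases.}
By Meyer's theorem, Step~1 covers all even $\rho\geq4$. If $l\geq3$, then $\rho$ is even, and we claim that Step~1 also covers $\rho=2$. The operator $\Phi_l(g)$ kills $P^\vee/P\cong T^\vee/T$. So $P_q$ is unimodular, and represents $2$, unless $g$ has an eigenvalue modulo $q$ that is a root of $\Phi_l$.

If $g$ has finite order, its eigenvalues are $\pm1$, and there is at most one such $q$. If $g$ has infinite order, Proposition~\ref{prop:Takada} shows that $5\mid l$ and that the eigenvalues generate $\bQ(\sqrt5)$. Such a prime $q\neq5$ satisfies $5\mid q^2-1$, so it splits in $\bQ(\sqrt5)$, and $P\otimes\bQ_q$ is hyperbolic. In both cases the ternary form $P\oplus\langle-2\rangle$ is isotropic at all places with at most one exception. It is therefore isotropic over $\bQ$, which proves the claim.

We may thus assume that $l\leq2$, and that $\rho=2$ or $\rho$ is odd. It suffices to find a surface $Y$ of height $h$ with $P_Y\cong P$. Indeed, choose this isomorphism so that $g$ preserves the ample cone. Since $g$ acts on $P^\vee/P$ by the sign $t|_T$, the Torelli theorem gives an automorphism of type $(P,g,l)$ on a lift as in (K3). It specializes to $Y$ by (K4).

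\smallskip\noindent\textit{Step 3: $\rho=2$ and $h\leq9$.}
We use Frobenius tori, as F.~Charles \cite{Charles} does over number fields. Applying Lemma~\ref{lem:enlarge} twice, enlarge $P$ to a primitive sublattice $P'\subset\Lambda$ of signature $(1,3)$ whose complement is $h$-split at $p$. Apply Step~1 to $P'$ and the identity, choosing $E$ and $q$ as in the last assertion of Lemma~\ref{lem:CM}. We obtain a surface $Y_0$ of height $h$ with Picard lattice $P'$. Lemma~\ref{lem:family} gives a family over $B$ through $Y_0$ with generic Picard lattice $P$ and generic height $h$. We must find a closed fiber of Picard number $2$ in a given dense open subset.

Normalize $B$ and descend to a large finite field. Let $\mathcal V$ be the complement of $P$ in the local system $H^2(\bQ_q(1))$, and let $G\subset\mathrm{SO}_{20}$ be the identity component of its algebraic monodromy group. Geometric monodromy is semisimple \cite[3.4.1]{WeilII}, and Frobenius at $Y_0$ is semisimple by (CM). Hence $G$ is reductive. By (K1), it fixes no nonzero vector. Since the norm one torus of $E$ is simple, the powers of $\pi$ are Zariski dense in it. So $G$ contains this torus of rank $9$. Its weights on $\mathcal V$ are $0$, with multiplicity two, and $\pm e_1,\dots,\pm e_9$, where the $e_i$ are linearly independent.

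Suppose that this torus is maximal in $G$. Over $\overline\bQ_q$, consider an irreducible summand of $\mathcal V$ having the weight $0$. It is nontrivial, and all its nonzero weights are extremal. So it is quasi-minuscule, and its nonzero weights are the short roots of a simple factor of $G$. They are linearly independent up to sign. The factor therefore has type $B_r$ with $r\geq1$, and the summand has $2r$ nonzero weights and a zero weight of multiplicity one. Hence there are exactly two such summands, with disjoint sets of nonzero weights. The Galois group of $\bQ_q$ permutes them. It is transitive on the $18$ nonzero weights, because $E\otimes\bQ_q$ is a field. Each summand thus has $9$ nonzero weights, which is absurd since $9$ is odd.

Therefore $G$ contains a maximal torus of $\mathrm{SO}_{20}$. The elements of $G$ with no eigenvalue that is a root of unity of degree at most $20$ form a nonempty Zariski open set. By the Chebotarev theorem, every dense open subset of $B$ has a closed point whose Frobenius has this property. The fiber there has Picard number $2$.

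\smallskip\noindent\textit{Step 4: $\rho=2$ and $h=10$.}
Now $T_p\cong U_p^{10}$, so $P_p\cong U_p$. Let $Y_0$ be a supersingular K3 surface over $\Fp$ of Artin invariant $1$. By \cite[Theorem 1.12.4, Corollary 1.13.5]{Nikulin}, $P$ embeds primitively in $U\oplus E_8(-1)$, which is a summand of $P_{Y_0}$. Apply Lemma~\ref{lem:family}. In case (ii) of that lemma, the generic fiber has Artin invariant $10$. By the classification in \cite{RS}, its Picard lattice over $\bZ_p$ is the sum of an anisotropic unimodular plane and an even unimodular lattice scaled by $p$. Such a lattice does not contain $U_p$. So the generic height is $10$. A general closed fiber has height $10$ and contains $P$ primitively, and by (K2) its Picard lattice is $P$.

\smallskip\noindent\textit{Step 5: $\rho$ is odd.}
Enlarge $P$ to rank $\rho+1$ by Lemma~\ref{lem:enlarge}. The even case and Lemma~\ref{lem:family} give a family with generic Picard lattice $P$ and generic height $h$. Over an infinite finitely generated field of characteristic $p$, a smooth projective family has a closed fiber with the generic geometric Picard number \cite{Ambrosi}. Since $k\neq\Fp$, we may apply this over a subfield of $k$ to a sufficiently small open subset of $B$. This gives the required surface over $k$.
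\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
By Theorem~\ref{th:C}, we must decide when \eqref{eq:charpoly} is realized over $\bC$ with a transcendental lattice $T$ that is $h$-split at $p$. By Proposition~\ref{prop:Takada}, we may assume that $\tau=\alpha^2-2\epsilon$ and that $l$ divides $50$.

\begin{proof}[Proof of Theorem \ref{th:A} for $l\leq2$]
The lattices $T$ and $P(-1)\oplus U\oplus E_8(-1)^2$ have the same signature and discriminant form, so $T_p\cong P_p(-1)\oplus U_p^9$ \cite{Nikulin}. Thus $T$ is $h$-split for all $h\leq9$, and Theorem~\ref{th:complex} gives (i). It is $10$-split if and only if $P_p\cong U_p$, and it is never $h$-split for $h>10$.

By \cite[\S4]{HKL}, a lattice $P$ of signature $(1,1)$ occurs for the given $\tau$ and $\epsilon$ if and only if it has no roots and $(\alpha^2-4\epsilon)/|\det P|$ is the square of an integer. Write $\alpha^2-4\epsilon=f^2D$ with $D$ a fundamental discriminant. Then $\det P=-d^2D$ with $d\mid f$, and $P_p\cong U_p$ means that $p\nmid d$ and $p$ splits in $\bQ(\sqrt D)$. For $d>1$, a lattice without roots is obtained by scaling a lattice of determinant $-D$ by $d$. For $d=1$, such a lattice exists if and only if the narrow class number exceeds $1$, because exactly one proper class of binary forms of discriminant $D$ represents $-1$. This gives (ii).
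\end{proof}

Now let $l\geq3$, and let $n\in\{5,25\}$ be the odd part of $l$. We may assume that $5(\tau-2\epsilon)$ is a square. Let $P_0$ be the ring $\bZ[(1+\sqrt5)/2]$ with twice its norm form, a lattice of determinant $-5$. The root $\lambda>1$ of $X^2-\tau X+1$ is a totally positive unit of this ring.

\begin{lemma}\label{lem:310}
The pair $(\tau,l)=(3,10)$ does not occur over $\bC$.
\end{lemma}
\begin{proof}
The Picard lattice $P$ would be free of rank one over $\bZ[g]=\bZ[(1+\sqrt5)/2]$, so $P\cong P_0(d)$ for an integer $d$. The group $P^\vee/P$ has exponent $5|d|$ and is killed by $\Phi_{10}(g)=5g^2$. Hence $d=\pm1$, and $P$ has a root. But in rank $2$, an isometry of infinite order cannot preserve a chamber if there is a root.
\end{proof}

All the other pairs arise from one surface by taking neighbors. As in \cite{McMullen,Takada}, the prime used divides the resultant of the two factors of \eqref{eq:charpoly}.

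\begin{proof}[Proof of Theorem \ref{th:A} for $l\geq3$]
Suppose that $(\tau,l)\neq(3,10)$. By \cite{Kondo}, some complex K3 surface has an automorphism of order $25$ acting trivially on its Picard lattice $P_0$, and by an isometry $s$ with characteristic polynomial $\Phi_{25}$ on its transcendental lattice $T_0$. Let $\Lambda_0$ be its cohomology lattice. Since $\tau\equiv2\epsilon\bmod5$, multiplication by $\lambda$ acts on $P_0^\vee/P_0\cong\bZ/5\bZ$ as $\epsilon$. So $t=\lambda\oplus\epsilon s^{25/n}$ preserves $\Lambda_0$ and has characteristic polynomial \eqref{eq:charpoly}.

Put $y=\epsilon(\lambda^{n/5}+\lambda^{-n/5})$. Then $|y|\geq3$, $y\neq-3$ and $y\equiv2\bmod5$. The odd integer $y^2+y-1$ is greater than $5$ and congruent to $5$ modulo $25$, so it has a prime factor $q\neq5$. As $(2y+1)^2\equiv5\bmod q$, the unit $\lambda$ has an eigenvalue $\mu\in\bF_q$ on $P_0/qP_0$. The element $(\epsilon\mu)^{n/5}$ is a root of $X^2-yX+1$, hence of $\Phi_5$. So $\epsilon\mu$ has order $n$. In particular $q\equiv1\bmod n$, and $\mu$ is also an eigenvalue of $t$ on $T_0/qT_0$.

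Choose $\mu$-eigenvectors $c_1\in P_0/qP_0$ and $c_2\in T_0/qT_0$. They are isotropic since $\mu^2\neq1$. The $q$-neighbor $\Lambda$ of $\Lambda_0$ defined by the line through $c_1+c_2$ is $t$-stable. By \eqref{eq:cut}, it contains the primitive sublattices
\[
P=\{x\in P_0\mid x\cdot c_1=0\text{ in }\bF_q\},\qquad
T=\{x\in T_0\mid x\cdot c_2=0\text{ in }\bF_q\}.
\]
Every vector of $P$ reduces to a multiple of $c_1$, so its square is divisible by $q$. Thus $P$ has no roots, and Theorem~\ref{th:torelli} realizes $t$ on a complex K3 surface. (For $(\tau,l)=(3,50)$ we have $y^2+y-1=5\cdot3001$, which gives the prime used in \cite{Takada}.)

It remains to find the heights. For any realization, $\epsilon t$ makes the transcendental lattice a $\bZ[\zeta_n]$-module of rank $m=20/\varphi(n)$. In an $h$-splitting, $M$ lies in the component at one place $w\mid p$ of $\bQ(\zeta_n)$, and $M'$ lies in the component at $\bar w$. Hence
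\begin{equation}\label{eq:height}
h=r\,[\bQ_p(\zeta_n):\bQ_p],\qquad
1\leq r\leq\begin{cases}m&\text{if $w\neq\bar w$,}\\ m/2&\text{if $w=\bar w$.}\end{cases}
\end{equation}
Here $w\neq\bar w$ if and only if $p\neq5$ and $p$ has odd order modulo $n$, that is, $p\equiv1\bmod5$. For $(n,m)=(5,5)$ and $(25,1)$, condition \eqref{eq:height} gives exactly the heights in (iii) and (iv).

Conversely, the lattice $T$ constructed above is $h$-split for every $h$ in \eqref{eq:height}. There are three cases.
\begin{itemize}
\item Let $p\equiv1\bmod5$. Choose $w$ so that the components at $w$ and $\bar w$ are perfectly paired, and take dual summands of rank $r$. Any $w$ will do if $p\neq q$. If $p=q$, avoid the two places belonging to $\mu^{\pm1}$.
\item Let $p\not\equiv0,1\bmod5$. The component at $w$ is a unimodular hermitian lattice for an unramified quadratic extension. It contains the sum of $\lfloor m/2\rfloor$ hermitian hyperbolic planes.
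\item Let $p=5$, so that $n=5$. Put $\varpi=\zeta_5-\zeta_5^{-1}$. The form on $T_5$ is $\Tr(\varpi^{-3}\beta)$ for an integral skew-hermitian form $\beta$ of rank $5$ over $\bZ_5[\zeta_5]$. Since $T_5^\vee/T_5$ has order $5$, the reduction of $\beta$ modulo $\varpi$ is alternating of rank $4$. By Hensel's lemma, $\beta$ contains the sum of two hyperbolic planes.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
\begin{proof}[Proof of Theorem \ref{th:B}]
The displayed set is $\cT(\bC)$ by Theorem~\ref{th:complex}. In characteristic zero, $\cT(k)\subset\cT(\bC)$ by the Lefschetz principle. Conversely, the choices at $\infty$ and $q_0$ in the proof of Lemma~\ref{lem:CM} realize each complex type of Picard number $2$ on a surface with complex multiplication, hence over $\overline\bQ$.

Let $p>0$. Theorem~\ref{th:C} gives $\cT(k)\subset\cT(\bC)$. Theorem~\ref{th:A}(i) realizes the two families of Theorem~\ref{th:complex}, and the identity of any of these surfaces gives $2\in\cT(k)$. Theorem~\ref{th:A}(iii) with $l=5$ gives $7\in\cT(k)$ for every $p$.

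Finally, $\tau=3$ forces $\epsilon=-1$ and $\alpha=1$. Cases (i) and (iii) of Theorem~\ref{th:A} exclude this value. So does case (ii), because the order of discriminant $5$ is maximal and has narrow class number $1$. By case (iv), $3\in\cT(k)$ if and only if $p\equiv1\bmod5$.
\end{proof}

\end{document}
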